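# Relaxation Law and Vortex Rings of a Quenched Polar $p$-wave Superfluid at Low Density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the mean-field dynamics of a three-dimensional polar $p$-wave superfluid after a finite interaction quench, to leading order at low density and with error bounds valid for all times. The pairing amplitude relaxes to a nonzero constant along an explicit Bessel-function curve with a $t^{-3/2}$ envelope. We obtain the oscillation frequency in terms of the resonance width, the profile of the hole-burning or particle-peak, and the positions and number of the momentum-space vortex rings. The proof uses neither integrability nor linearization about equilibrium.

*Introduction.—* A sudden change of the interaction sets the order parameter of a Fermi superfluid into collisionless oscillation. For weak perturbations of an $s$-wave state, the oscillation decays as $t^{-1/2}$ on the BCS side [1] and as $t^{-3/2}$ on the Bose-Einstein condensation (BEC) side [2]. Finite quenches are understood analytically for the $s$-wave and two-dimensional $p+ip$ models, which are integrable [3,4].

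Order parameters with an anisotropic modulus lie outside the known integrable families. Nonintegrable pairing models have been studied by simulation and linear stability analysis [5,6], and the decay of the $d$-wave amplitude mode has been studied for weak perturbations [7]. For the polar $p$-wave state, Yoon and Watanabe [8] found numerically that a quench to the BCS side produces an oscillating hole or peak in the momentum distribution, together with vortex rings in the pair amplitude. They observed that the pairing amplitude oscillates at the same frequency as the occupation on the symmetry axis. They gave no decay law, and they left open the quantitative relation between the period and the resonance width.

Here we derive these quantities for the model of Ref. [8] at low density. The physical picture has precedents. For a *prescribed* $s$-wave molecular field, the atoms perform Rabi oscillations [9], and the resulting arrest of dissociation was seen numerically in Ref. [10]. O'Neil [11] computed nonlinear Landau damping from motion in a frozen field and a conservation law, and the average of Rabi oscillations over detuning goes back to Torrey [12]. Our task is to control the *self-consistent* field for unlimited time. The polar anisotropy makes this possible: the angular average improves the $t^{-1/2}$ dephasing to $t^{-3/2}$, which is integrable in time.

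We prove three things.

(i) The pairing amplitude follows a single explicit curve for forward and backward quenches to the BCS side, with an error that stays small relative to its envelope.

(ii) The hole-burning and the particle-peak obey a Rabi formula uniformly in momentum and time.

(iii) One vortex ring per period is created in each hemisphere, and it approaches the equator as $\cos\theta\propto1/t$.

*Model and Formulation.—* The interaction is $-4\pi g\,\Gamma_0(\mathbf k)\Gamma_0(\mathbf k')$, with $\Gamma_0=kk_0Y_{1,0}(\hat{\mathbf k})/(k^2+k_0^2)$ [8,13]. We set $\hbar=k_F=\varepsilon_F=1$ and measure time in units of $1/2\varepsilon_F$. Define
$$\varepsilon=k^2,\quad x=\cos\theta,\quad \Lambda=k_0^2,\quad F=\frac{\sqrt\varepsilon}{1+\varepsilon/\Lambda},\quad y=xF .$$
By reflection symmetry it suffices to take $x\ge0$. The momentum sum per particle is
$$\langle A\rangle=\frac32\int_0^\infty\!\sqrt\varepsilon\,d\varepsilon\int_0^1\!dx\,A .$$
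Put $Z=\langle y^2/\varepsilon^2\rangle=\pi k_0/4$, and note that $\langle y^2/\varepsilon\rangle=Z\Lambda$.

Write the pairing field as $D(t)y$, so that the amplitude of Ref. [8] is $|\Delta_0|=\sqrt{4\pi/3}\,k_0|D|$. Let $n$ be the momentum occupation, $q=1-2n$, and $p$ twice the pair amplitude. When $g$ is eliminated in favor of the scattering volume $a_p$ as in Ref. [8], the homogeneous Bogoliubov-de Gennes equations become
$$i\dot p=\varepsilon p-Dyq,\qquad \dot q=-y\,\mathrm{Im}(\bar Dp),\qquad \langle yp\rangle=Z(\Lambda+\varepsilon_r)D. \tag{1}$$
Here $\varepsilon_r=-2/(k_0a_p)$ is evaluated after the quench. At low density, $2\varepsilon_r$ is the energy of the resonant state if $\varepsilon_r>0$ and of the bound state if $\varepsilon_r<0$.

Our small parameter and its logarithm are
$$\delta=2/\sqrt Z=4/\sqrt{\pi k_0},\qquad L=\ln(1/\delta).$$
The initial state is the polar BCS state
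$$p(0)=\frac{\Delta_iy}{E_i},\quad q(0)=\frac{\varepsilon-\mu_i}{E_i},\quad E_i=\sqrt{(\varepsilon-\mu_i)^2+\Delta_i^2y^2},\quad \Delta_i=\delta\sqrt f. \tag{2}$$
For fixed $f>0$ and $\mu_i\neq0$,
$$\langle y^2/E_i\rangle=Z(\Lambda+\mu_i)+O(L). \tag{3}$$
To see this, consider $\langle y^2(1/E_i-1/\varepsilon-\mu_i/\varepsilon^2)\rangle$. Bounded energies contribute $O(L)$. At large $\varepsilon$ the bracket is $O((1+\delta^2y^2)/\varepsilon^3)$ and contributes $O(1)$.

Thus the prequench value of $\varepsilon_r$ is $\mu_i+O(\delta^2L)$, and $D(0^+)=\Delta_i[1+O(1/\Lambda)]$. The condition $\langle n\rangle=1$ gives $f=1-\max(\mu_i,0)^{3/2}+O(\delta)$, the usual molecular fraction at a narrow resonance [14].

We let $(\mu_i,\varepsilon_r,f)$ range over a compact set on which $f>0$ and the three numbers $0,\mu_i,\varepsilon_r$ are distinct. Constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on this set. The sign $\sigma=\mathrm{sgn}(\varepsilon_r-\mu_i)$ is $-1$ for a forward quench and $+1$ for a backward quench. For $\varepsilon_r>0$, the *window* is a fixed small interval of energies around $\varepsilon_r$ that stays away from $0$ and $\mu_i$.

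*Results.—* The relaxation is described by the function
$$\Phi(\tau)=2\int_0^1\!x\,dx\int_{x\tau}^\infty\!J_0(u)\,du=\int_\tau^\infty\!J_0(u)\,du+\frac1{\tau^2}\int_0^\tau\!u^2J_0(u)\,du .$$
It has $\Phi(0)=1$. Integration by parts gives, at large $\tau$,
$$\Phi(\tau)=\sqrt{8/\pi}\;\tau^{-3/2}\cos(\tau-\pi/4)+O(\tau^{-2}). \tag{4}$$

**Theorem.** For sufficiently small $\delta$, Eqs. (1) and (2) have a unique global solution with $D=|D|e^{-i\varphi}$ continuous on $t\geq 0$. As $t\to\infty$,
$$|D|\to\Delta_\infty=\Delta_i+O(\delta^2),\qquad \dot\varphi\to\mu_\infty=\varepsilon_r+O(\delta^2L).$$
If $\varepsilon_r<0$, then $|D(t)|=\Delta_\infty+O(\delta^3L^2(1+\delta t)^{-3/2})$.

If $\varepsilon_r>0$, let $E=\sqrt{(\varepsilon-\mu_\infty)^2+\Delta_\infty^2y^2}$ and let $\Omega$ be its minimum on the axis $x=1$. Then the following hold uniformly for all $t>0$.

(a) The pairing amplitude is
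$$|D(t)|=\Delta_\infty+\sigma\,\frac{3\varepsilon_r}{k_0}\left[\Phi(\Omega t)+O\!\left(\frac{\delta L^2}{(1+\Omega t)^{3/2}}\right)\right]. \tag{5}$$

(b) Uniformly in momentum,
$$n(t)=n(0)+\sigma\,\frac{\Delta_\infty^2y^2}{E^2}\sin^2\frac{Et}2+O(\delta L). \tag{6}$$

(c) In the window, the points with $x>0$ at which $n$ equals exactly $(1+\sigma)/2$ form circles about the $k_z$ axis. They lie at $\varepsilon=\mu_\infty+O(\delta^2L)$ and
$$x_j=\frac{(2j+1)\pi}{\Omega t}\,[1+O(\delta L)],\qquad j=0,1,2,\dots, \tag{7}$$
with one circle for each $x_j<1$. (A value $x_j=1$ is a point on the axis.) The phase of $p$ winds by $2\pi$ around every circle, in the same sense.

We first discuss the consequences. By Eqs. (4) and (5), the exponent $3/2$ is sharp and the frequency is exactly $\Omega$. In physical units it is $\omega=2\Omega\varepsilon_F$, and $\Omega=\delta\sqrt{f\varepsilon_r}\,[1+O(\delta)]$. The width quoted in Ref. [8] is $\Gamma_p=8\varepsilon_r^{3/2}\varepsilon_F/k_0$ at low density. Therefore
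$$\omega^2=\frac{8f}{\pi\sqrt{\varepsilon_r}}\,\Gamma_p\,\varepsilon_F\,[1+O(\delta)]. \tag{8}$$
This is the relation between period and width left open in Ref. [8]. It also explains why $\omega$ lies far below the resonance energy.

Setting $t\to0$ in Eq. (5) shows that the total change of $|\Delta_0|$ is $-\sigma\sqrt{12\pi}\,\varepsilon_r\varepsilon_F$ to leading order. Its magnitude is independent of the initial state. The final state is far from equilibrium: the molecular fraction changes only by $O(\delta)$, even for $\varepsilon_r>1$, where its equilibrium value is negligible.

Equations (5) and (6) confirm that the pairing amplitude and the resonant on-axis occupation have the same frequency. Their extrema, reported to coincide in Ref. [8], are separated at late times by one eighth of a period to leading order.

Two checks of the normalization are available. For $f=1$ and $k_0=40$ we get $|\Delta_0|=29.2\,\varepsilon_F$, the BEC value of Ref. [8]. Also, $\Phi'(0)=-2/3$ makes the initial relative rate of change of $|D|^2$ in the leading term of Eq. (5) equal to $-\sigma\Gamma_p$, as the golden rule requires.

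We now prove the theorem. After establishing existence, we assume a decay estimate on a finite time interval and show that it improves itself.

**1. Existence.** Duhamel's formula turns the gap equation into
$$Z(\Lambda+\varepsilon_r)D(t)=\langle yp(0)e^{-i\varepsilon t}\rangle+i\int_0^t\!D(s)\left[\mathcal K(t-s)-2\langle y^2n(s)e^{-i\varepsilon(t-s)}\rangle\right]ds. \tag{9}$$
Here $\mathcal K(t)=\langle y^2e^{-i\varepsilon t}\rangle$ is an improper integral. Rotating $\varepsilon$ to the negative imaginary axis gives $|\mathcal K|\lesssim\Lambda^2t^{-1/2}$.

For given $D$, write $p=2\bar uv$ and $n=|v|^2$, where $i\dot u=-\bar Dyv/2$ and $i\dot v=\varepsilon v-Dyu/2$. Both $y$ and $\sqrt\varepsilon\,y^2$ are bounded. Plancherel's theorem and Gronwall's inequality therefore make $(u-1,v)$ square integrable and locally Lipschitz in $D\in C[0,T]$. Hence Eq. (9) is solved by contraction for short times.

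Since $\varepsilon y^2$ is bounded and $y^2(\varepsilon/E_i-1)$ is integrable, the derivative of Eq. (9) is
$$Z(\Lambda+\varepsilon_r)\dot D=i[D(0)-\Delta_i]\mathcal K+i\mathcal K*\dot D+\text{a continuous function}.$$
This linear Volterra equation has a solution with $t^{1/2}\dot D$ bounded near $0$, and its primitive is $D$ by uniqueness. Thus $\dot D$ is continuous for $t>0$, and near $t=0$
$$|\dot D|\le C\delta^3t^{-1/2}+C_\delta , \tag{10}$$
where only $C_\delta$ depends on $\delta$.

An integration by parts in time now shows that $p$ decays like $y/\varepsilon$. So $\langle yp\rangle$ converges absolutely and $\langle n\rangle$ is conserved. Equation (9) then bounds $D$ on every finite interval, and the solution is global.

**2. The decay hypothesis.** Define on the real line
$$h(t)=\big[|t|(1+|t|)(1+\delta|t|)\big]^{-1/2},\qquad \kappa_\lambda(t)=\frac{\lambda}{\sqrt{\lambda|t|}\,(1+\lambda|t|)} .$$
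They satisfy
$$\int h\lesssim L,\qquad h*h\lesssim Lh,\qquad \kappa_\lambda*h\lesssim h\quad(\lambda\ge1). \tag{11}$$
The second bound follows from $h(t/2)\lesssim h(t)$. For the third, use $h(s)\lesssim h(t)$ on $|s|\ge|t|/2$. On the remaining interval use $\kappa_\lambda(t-s)\lesssim|t|^{-1}(1+|t|)^{-1/2}$ and $\int_0^{|t|}h\lesssim\min(|t|,1/\delta)^{1/2}$.

Fix $T$ and write $\Delta_t=|D(t)|$, $\Delta=\Delta_T$ and $a=\Delta_t-\Delta$. Hypothesis $H(T)$ is that there is a real $\mu$ such that, with $\nu=\dot\varphi-\mu$ and $\eta=K\delta$,
$$|\mu-\varepsilon_r|\le\delta^{3/2},\qquad |\nu|+|\dot a|/\delta+|a|\le\eta\,h(t)\quad(0<t\le T). \tag{12}$$
The constant $K\ge1$ is chosen in Step 5. Until then, all implicit constants are independent of $K$, provided $\delta$ is small enough depending on $K$. Integrating $\dot a$ gives $|a|\lesssim\delta\eta L$, so $\Delta_t\asymp\delta$.

Let $\xi=\varepsilon-\mu$, and define $E_t$ and $\alpha_t$ by $(\Delta_ty,\xi)=E_t(\sin\alpha_t,\cos\alpha_t)$. Write $E=E_T$, $\alpha=\alpha_T$ and $U=\delta y/E\lesssim1$. Resolve the pseudospin into a longitudinal part $z$ and a transverse part $\zeta$, with $z^2+|\zeta|^2=1$:
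$$e^{i\varphi}p=z\sin\alpha_t+\zeta-(1-\cos\alpha_t)\,\mathrm{Re}\,\zeta,\qquad q=z\cos\alpha_t-\sin\alpha_t\,\mathrm{Re}\,\zeta. \tag{13}$$
Equation (1) becomes exactly
$$\dot\zeta=-i(E_t-\nu\cos\alpha_t)\zeta+cz,\qquad \dot z=-\mathrm{Re}(\bar c\zeta),\qquad c=\frac{iy}{E_t}(\Delta_t\nu+i\dot a\cos\alpha_t). \tag{14}$$
For $X=(\zeta,\bar\zeta,z)$ we write this as $\dot X=-iESX+WX$, with $S=\mathrm{diag}(1,-1,0)$.

Let $r=\min(\varepsilon,E,E_i)$. We say that a function $A(\varepsilon,x)$ has *weight* $m$ if
$$|r^j\partial_\varepsilon^j(x\partial_x)^lA|\lesssim m\qquad(j+l\le3).$$
Weights multiply, at the cost of one constant per factor. The *high region* is $\varepsilon\ge\varepsilon_1=2+2\max(|\mu_i|,|\varepsilon_r|)$. Let $\chi(\varepsilon)$ be a smooth cutoff supported there and equal to $1$ beyond $2\varepsilon_1$.

Direct differentiation shows that $y$, $E_t$ and $E_i$ have weights $y$, $E$ and $E_i$. This gives the following facts.

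- The entry $c$ of $W$ has weight $\eta hU$. The diagonal entries have weight $\eta h$, since $E_t-E=a(\Delta_t+\Delta)y^2/(E_t+E)$ and $\delta y^2/E\lesssim1$.
- $X(0)$ has weight $1$, and $\zeta(0)=p(0)\cos\alpha_0-q(0)\sin\alpha_0$ is real.
- In the high region $\zeta(0)$ has weight $\delta y(1+\varepsilon/\Lambda)/\varepsilon^2\lesssim\delta y/\varepsilon$, because $D(0)-\Delta_i=O(\delta/\Lambda)$. There $1-z(0)$ has weight $\delta^2/\varepsilon$.

Integrating Eq. (14) gives the pointwise bounds
$$|X(t)-e^{-iESt}X(0)|\lesssim\eta L,\qquad |z(t)-z(t')|\lesssim\eta LU. \tag{15}$$
In the high region it also gives $|\zeta|\lesssim\delta y/\varepsilon$ and $0\le1-z\lesssim\delta^2y^2/\varepsilon^2$.

Finally, $E\asymp|\xi|+\delta x$ in the window and $E\asymp1+\varepsilon$ outside it. Therefore
$$\langle(1-\chi)y/E\rangle\lesssim L,\qquad \langle(1-\chi)\delta|\xi|y^2/E^3\rangle\lesssim1,\qquad \langle y^4/E^3\rangle\lesssim\delta^{-2}. \tag{16}$$

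**3. Dephasing.**

**Lemma 1.** Let $A$ have a weight $m(\varepsilon)$ that varies by at most a constant factor on dyadic intervals. Then
$$|\langle Ae^{-iE\tau}\rangle|\lesssim\langle m\,(1+r|\tau|)^{-3/2}\rangle .$$
For $m=m_0\equiv\sqrt\varepsilon\,(1+\varepsilon)^{-3/2}$, the right side is $O(h(\tau))$.

*Proof.* Use a smooth partition of unity into cells on which $r\asymp\lambda$, with $\lambda$ dyadic. The cutoffs are built from functions of $\varepsilon/\lambda$, $E/\lambda$ and $E_i/\lambda$, so they have weight $1$. It suffices to gain a factor $(\lambda|\tau|)^{-3/2}$ over the trivial bound on each cell with $\lambda|\tau|>1$.

If $E\ge C_1\delta$ on the cell, with $C_1$ a large constant, then $|\partial_\varepsilon E|\ge1/2$. Two integrations by parts in $\varepsilon$ gain $(\lambda|\tau|)^{-2}$.

The other cells lie in the window and have $E\asymp\lambda\lesssim\delta$. There the vector field $\mathcal D=\xi\partial_\varepsilon+x\partial_x$ satisfies $\mathcal DE=E[1+O(\delta)]$ and is tangent to $x=0$. Two integrations by parts along $\mathcal D$ gain $(\lambda|\tau|)^{-2}$, except in the first boundary term at $x=1$.

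That term occurs only for $\lambda\asymp\delta$, when the cell has measure $\asymp\delta$. It is $(\delta|\tau|)^{-1}$ times an oscillatory integral over $\varepsilon$, whose amplitude has bounded size and variation and whose phase obeys $\partial_\varepsilon^2E(\varepsilon,1)\asymp1/\delta$. Van der Corput's second-derivative estimate [15] bounds this integral by $C(\delta/|\tau|)^{1/2}$. The product is $\delta(\delta|\tau|)^{-3/2}$, as required.

For $m=m_0$, small $\varepsilon$ contributes $O((1+|\tau|)^{-3/2})$ and large $\varepsilon$ contributes $O(|\tau|^{-1/2}(1+|\tau|)^{-1})$. Neighborhoods of $\mu$ and $\mu_i$ contribute at most
$$C\int_0^1\!dx\int_0^1\!d\xi\,[1+(\xi+\delta x)|\tau|]^{-3/2}\lesssim(1+|\tau|)^{-1}(1+\delta|\tau|)^{-1/2}.$$
Each contribution is $O(h)$. ∎

**Lemma 2.** Let $A$ have weight $\sqrt\varepsilon/(1+\varepsilon)$ and let $B$ have weight $1$. For $0<t\le t'\le T$,
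$$|\langle A\zeta(t)\rangle|\lesssim h(t),$$
$$|\langle A[\zeta(t)-\zeta(0)e^{-iEt}]\rangle|+|\langle B[z(t)-z(t')]\rangle|\lesssim\eta L\,h(t).$$
If $A$ or $B$ is supported in the high region, its bounds gain a factor $\delta$ or $\delta^2$, respectively.

*Proof.* Expand $\zeta(t)$ in the Dyson series in $W$. There are at most $3^N$ terms of order $N$. Each is an integral over $0<s_1<\dots<s_N<t$ of $N$ entries of $W$, one entry of $X(0)$, and a phase
$$e^{-iE\tau},\qquad \tau=t-\sum_jd_js_j,\qquad d_j\in\{0,\pm1\}.$$
Here $d_j\ne0$ exactly for the off-diagonal entries.

Every term contains $\zeta(0)$, $c$ or $\bar c$, which supplies a factor $\delta y/\varepsilon$ in the high region. After multiplication by $A$, the amplitude thus has weight $m_0\prod_jC\eta h(s_j)$, with an extra $\delta$ in the high region.

Apply Lemma 1 and extend every $s_j$ integral to the real line. By Eq. (11), each integration costs $CL$ and reproduces $h$. Order $N$ therefore contributes $O((C\eta L)^Nh(t))$, and summing over $N$ proves the bounds for $A$.

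For $B$, insert $\dot z=-\mathrm{Re}(\bar c\zeta)$ and apply the first bound to $Bc/(\eta h)$ and $B\bar c/(\eta h)$. The result is at most $C\eta\int_t^\infty h^2\lesssim\eta Lh(t)$. In the high region, $c$ supplies one further factor $\delta$. ∎

**4. The gap equation.** Call $R$ a *remainder* if it is continuous on $[0,T]$ and $|R|+|\dot R|/\Lambda\lesssim h$. Define
$$w=\Delta_t\nu+i\dot a=O(\delta\eta h),\qquad \ell(\tau)=\frac iZ\Big\langle\frac{y^2}{\varepsilon}e^{-i\xi\tau}\Big\rangle .$$

**Lemma 3.** There are a real constant $\beta=\mu-\varepsilon_r+O(\delta^2L)$ and a remainder $R$ such that
$$\int_0^t\ell(t-s)w(s)\,ds+\beta\Delta=R(t)/Z. \tag{17}$$

*Proof.* By Eq. (13), the gap equation reads
$$0=\Delta_tG(t)+\big\langle(1-\chi)y\zeta-y(1-\cos\alpha_t)\mathrm{Re}\,\zeta\big\rangle+\langle\chi y\zeta\rangle,$$
where $G=\langle y^2z/E_t\rangle-Z(\Lambda+\varepsilon_r)$. We treat the three terms in turn.

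*First term.* Equation (3) applies with $(\mu,\Delta_t)$ in place of $(\mu_i,\Delta_i)$. Together with Eq. (16) and the bound on $1-z$, it gives $G=Z(\mu-\varepsilon_r)+O(L)=O(\delta^{-1/2})$. Set $\beta=G(T)/Z$. Then
$$\Delta_tG(t)-Z\beta\Delta=aG(t)+\Delta\langle y^2z(t)(E_t^{-1}-E^{-1})\rangle+\langle y\sin\alpha\,[z(t)-z(T)]\rangle .$$
By Eq. (16) and Lemma 2, these terms are $O(\delta^{-1/2}\eta h)$, $O(\eta h)$ and $O(\eta Lh)$. The time derivative of the left side is bounded by
$$C|\dot a|(|G|+1)+C\delta\langle y^2|c||\zeta|/E\rangle\lesssim h.$$
Hence the left side is a remainder.

*Second term.* The two coefficients $A_t$ have weight $F/(1+\varepsilon)$, so Lemma 2 applies to both $A_t$ and $EA_t/\Lambda$. The other terms of the time derivative contain $\dot A_t$ or $W(t)$. In absolute value they are $O(\eta h(1+\delta Z))$, which is much smaller than $\Lambda h$. So this term is a remainder.

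*Third term.* Use the Dyson series again. Applying $\Lambda^{-1}\partial_t$ to a term either multiplies its weight by at most $C(1+\varepsilon/\Lambda)$ or produces an endpoint term with $s_N=t$. We estimate endpoint terms in absolute value. The differentiation is done cell by cell, and the bounds below justify summing over cells.

The terms starting from $\zeta(0)$ or $\bar\zeta(0)$ have weight $\delta m_0(1+\varepsilon/\Lambda)^{-1}\prod_jC\eta h(s_j)$. As in Lemma 2, their sum is a remainder.

The terms starting from $z(0)$ contain an off-diagonal entry and have weight $\delta(1+\varepsilon/\Lambda)^{-2}\prod_jC\eta h(s_j)$. With or without the factor $1+\varepsilon/\Lambda$, Lemma 1 bounds their momentum integral by $\prod_jC\eta h(s_j)$ times
$$\delta\int_1^\infty\frac{\kappa_\varepsilon(\tau)\,d\varepsilon}{\sqrt\varepsilon\,(1+\varepsilon/\Lambda)} .$$
Integrate first over a time $s_j$ with $d_j\ne0$, using $\kappa_\varepsilon*h\lesssim h$. Order $N$ is then bounded by
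$$C\delta\sqrt\Lambda\,\eta\,(C\eta L)^{N-1}h\lesssim K(C\eta L)^{N-1}h.$$
Its endpoint term obeys the same bound, because $\langle F^2/\varepsilon\rangle/\Lambda=3Z$. Since $K\eta L\to0$ as $\delta\to0$, the orders $N\ge2$ sum to a remainder.

Only $\int_0^t\langle\chi y\,c(s)z(0)e^{-iE(t-s)}\rangle ds$ is left. In the high region, $yc\,z(0)-iwy^2/\varepsilon$ has weight $\delta\eta hF^2/\varepsilon^2$, so it gives a remainder. It remains to compare kernels, that is, to bound
$$Q(\tau)=\Big\langle\chi\frac{y^2}\varepsilon\big(e^{-iE\tau}-e^{-i\xi\tau}\big)\Big\rangle-\Big\langle(1-\chi)\frac{y^2}\varepsilon e^{-i\xi\tau}\Big\rangle .$$
The last term is the Fourier transform of $\sqrt\varepsilon$ times a smooth cutoff. It and its derivative are $O((1+\tau)^{-3/2})$. In the first term write
$$e^{-iE\tau}-e^{-i\xi\tau}=-i\tau(E-\xi)\int_0^1e^{-i[\xi+\gamma(E-\xi)]\tau}d\gamma,$$
where $E-\xi$ has weight $\delta^2$. Three integrations by parts on each cell bound this term, and $\Lambda^{-1}$ times its derivative, by
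$$C\delta^2\int_1^\infty\varepsilon^{-1/2}(1+\varepsilon\tau)^{-2}d\varepsilon\lesssim h(\tau).$$
Thus $|Q|+|\dot Q|/\Lambda\lesssim h$ and $Q(0)=O(1)$. By Eq. (11), $Q*w$ is a remainder. Therefore $\langle\chi y\zeta\rangle$ equals $Z\,\ell*w$ plus a remainder. ∎

**5. Closing the estimate.** The kernel $\ell$ can be inverted exactly. The Laplace transform of $e^{-i\mu\tau}\ell(\tau)$ at the argument $\Lambda\rho$ is
$$\frac1Z\Big\langle\frac{y^2}{\varepsilon(\varepsilon-i\Lambda\rho)}\Big\rangle=\big(1+\sqrt{-i\rho}\big)^{-2}.$$
Its reciprocal is
$$1+2\sqrt{-i\rho}-i\rho=(1+\rho)\left[-i+\frac{1+i+2\sqrt{-i\rho}}{1+\rho}\right].$$
The fraction is the transform of a combination of an exponential and its half derivative. In our time units this combination is bounded by $C\kappa_\Lambda$.

Let $P$ be the inverse of convolution with $\ell$. Every remainder has $|R(0)|\lesssim\sqrt\Lambda$, as one sees by integrating $\dot R$ over $(0,1/\Lambda)$. Hence, for $t>0$,
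$$|PR|\lesssim h+\kappa_\Lambda*h+|R(0)|\kappa_\Lambda/\Lambda\lesssim h .$$
The half derivative of $e^{-i\mu t}$ is $O(1+t^{-1/2})$, because Fresnel integrals are bounded. So $P1=1+O(\delta^2(1+t^{-1/2}))$, and Eq. (17) gives
$$w(t)=-\beta\Delta\big[1+O(\delta^2(1+t^{-1/2}))\big]+O(\delta^2h(t)). \tag{18}$$

If $T\ge1$, evaluating Eq. (18) at $t=T$ gives $|\beta|\lesssim\eta h(T)$. If $T<1$, we use $|\beta|\lesssim\delta^{3/2}$. In both cases $|\beta|(1+t^{-1/2})\lesssim\eta h(t)$ for $t\le T$. Put $\mu'=\mu-\beta$. The real and imaginary parts of Eq. (18) yield
$$|\mu'-\varepsilon_r|\lesssim\delta^2L,\qquad |\dot\varphi-\mu'|+|\dot a|/\delta\lesssim\delta h. \tag{19}$$

To bound $a$ itself we use number conservation, $\langle q(t)-q(T)\rangle=0$. Since $\partial\cos\alpha/\partial\Delta=-\xi\Delta y^2/E^3$, Eq. (16) and the bound on $1-z$ give
$$\langle z(t)(\cos\alpha_t-\cos\alpha)\rangle=-Z\Delta a\,[1+O(\eta L)].$$
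Equation (13) then implies
$$Z\Delta a\,[1+O(\eta L)]=-\langle\sin\alpha_t\,\mathrm{Re}\,\zeta(t)\rangle+\langle\sin\alpha\,\mathrm{Re}\,\zeta(T)\rangle+\langle\cos\alpha\,[z(t)-z(T)]\rangle. \tag{20}$$
The right side is $O(h(t))$ by Lemma 2, and $Z\Delta\asymp1/\delta$. Hence $|a|\lesssim\delta h$.

The constants in this bound and in Eq. (19) do not depend on $K$. Choose $K$ large and then $\delta$ small. Then $H(T)$ implies Eq. (12) with $\mu'$ in place of $\mu$ and $\eta/2$ in place of $\eta$.

By Eq. (10), $H(T)$ holds for small $T$ with $\mu=\varepsilon_r$. The set of $T>0$ for which it holds is closed, by compactness in $\mu$, and open, by the improved estimate. So it holds for every $T$.

Since $h(t)\to0$, the limits $\Delta_\infty$ and $\mu_\infty=\varepsilon_r+O(\delta^2L)$ exist, and Eq. (12) holds with $T=\infty$. From now on $T=\infty$, $\mu=\mu_\infty$, $\Delta=\Delta_\infty$ and $\eta\asymp\delta$.

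**6. The relaxation law.** The middle term on the right of Eq. (20) now vanishes. Let $b(t)=\delta^2L^2(1+\delta t)^{-3/2}$. Any quantity that is both $O(\delta Lh(t))$ and $O(\delta^2L^2)$ is $O(b)$.

For $t\ge\delta^2$ we make three simplifications in Eq. (20). Lemmas 1 and 2 show that each costs $O(\delta Lh)$, so only the bound $O(\delta^2L^2)$ needs checking.

First, drop the $z$ term and replace $\sin\alpha_t\,\zeta(t)$ by $\sin\alpha\,\zeta(0)e^{-iEt}$. For the part with $1-\chi$, Eqs. (15) and (16) bound the error by $C\delta L\langle(1-\chi)U\rangle\lesssim\delta^2L^2$. In the high region $\sin\alpha$ has weight $\delta/\sqrt\varepsilon$, and the last assertion of Lemma 2 gives $O(\delta^3Lh)=O(\delta^2L)$.

Second, insert a smooth cutoff $\chi_r$ to the window, equal to $1$ near $\varepsilon_r$. Where $\chi_r\ne1$ we have $\sin\alpha\lesssim\delta y/(1+\varepsilon)$. Use $|\zeta(0)|\lesssim\delta y(1/E+1/E_i)$ at bounded energies and the weight of $\zeta(0)$ in the high region. The discarded part is then $O(\delta^2L)$.

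Third, replace $\zeta(0)$ by $-\sigma\sin\alpha$. In the window their difference has weight $\delta L$, so this costs $O(\delta^2L^2)$. We obtain
$$Z\Delta a\,[1+O(\delta L)]=\sigma\langle\chi_r\sin^2\alpha\,\cos Et\rangle+O(b). \tag{21}$$
For $\varepsilon_r<0$ there is no window, and the first term on the right is absent.

For $\varepsilon_r>0$ we must evaluate the integral without approximating its phase. At fixed $x$, the function $E^2$ has second $\varepsilon$-derivative $2+O(\delta^2)$ in the window. Its minimum is $\Delta^2x^2F(\mu)^2[1+O(\delta^2)]$, which we write as $\Omega^2x'^2$. Thus
$$E^2=u^2+\Omega^2x'^2$$
exactly, in smooth coordinates $(u,x')$ with $x'\in[0,1]$. These differ from $(\xi,x)$ by $O(\delta^2)$, together with their derivatives. The integral becomes
$$\frac32\sqrt\mu\int_0^1\!dx'\!\int\!du\;\chi_r\,\frac{\Omega^2x'^2}{E^2}\,(1+\xi g_1+\delta^2g_2)\cos Et,$$
with $g_1$, $g_2$ and their derivatives bounded.

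Since $\xi\sin^2\alpha$ has weight $\delta U$, the $g_1$ and $g_2$ terms are $O(b)$ by Lemma 1 and Eq. (16). Removing $\chi_r$ costs $O(\delta^2(1+t)^{-2})$, by two integrations by parts in $u$.

For $E=\sqrt{u^2+\gamma^2}$, the Mehler-Sonine formula is $\int_{-\infty}^\infty du\,\sin(Et)/E=\pi J_0(\gamma t)$. Integrating it in $t$ gives
$$\int_{-\infty}^\infty\!du\,\frac{\gamma^2\cos Et}{E^2}=\pi\gamma\int_{\gamma t}^\infty\!J_0(s)\,ds .$$
With $\gamma=\Omega x'$, the right side of Eq. (21) is therefore $\sigma\frac{3\pi}4\sqrt\mu\,\Omega\,\Phi(\Omega t)+O(b)$.

Now use $Z=\pi k_0/4$, $\sqrt\mu\,\Omega/\Delta=\varepsilon_r+O(\delta^2L)$ and $|\Phi(\tau)|\lesssim(1+\tau)^{-3/2}$. This gives Eq. (5) for $t\ge\delta^2$. On $[0,\delta^2]$, Eq. (12) shows that $a$ varies by only $O(\delta^3)$. This completes (a) and the statement for $\varepsilon_r<0$. Letting $t\to0$ gives $\Delta_\infty=\Delta_i+O(\delta^2)$.

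**7. Occupation and vortex rings.** Put $\vartheta=Et$. In the window, Eqs. (13) and (15) give
$$\begin{aligned}q&=\sigma(\cos^2\alpha+\sin^2\alpha\cos\vartheta)+O(\delta L),\\ e^{i\varphi}p&=\sigma\sin\alpha\,[\cos\alpha\,(1-\cos\vartheta)+i\sin\vartheta]+O(\delta L).\end{aligned} \tag{22}$$
Outside the window $\sin\alpha=O(\delta)$ and $q(t)-q(0)=O(\delta L)$. This proves (b).

The condition $n=(1+\sigma)/2$ means $q=-\sigma$. By Eq. (22), this can occur only within $O(\sqrt{\delta L})$ of the points $(\alpha,\vartheta)=(\pi/2,(2j+1)\pi)$. For $x\le1$ it also requires $(2j+1)\pi\le2\Omega t$.

Take a disc of small fixed radius about each such point in the $(\alpha,\vartheta)$ plane. To cover the whole disc, extend Eq. (14) to $x\le4$ with $D(t)$ unchanged. The weights found in Step 2 remain valid.

On these discs Eq. (22) also holds after one differentiation, uniformly in $t$ and $j$. To see this, note that $Y(s)=e^{iESs}X(s)$ satisfies
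$$\dot Y=e^{iESs}\,W\,e^{-iESs}\,Y.$$
The derivative $\partial_\alpha$ at fixed $E$ does not act on the phases, and it is a bounded combination of $E\partial_\varepsilon$ and $x\partial_x$. The derivative $\partial_\vartheta=t^{-1}\partial_E$ produces a factor $s/t\le1$ from the phases, or a factor $1/(Et)\lesssim1$ from a function of given weight. Since $\int\eta h\lesssim\delta L$, Gronwall's inequality gives $Y(t)=X(0)+O(\delta L)$ in $C^1$. Also $\alpha_t-\alpha$ has weight $\delta L$. This proves the claim.

At the center of a disc, the leading term of $e^{i\varphi}p$ has the linearization
$$-\sigma\big[2(\alpha-\pi/2)+i(\vartheta-(2j+1)\pi)\big].$$
Its Jacobian is $2$ for every $j$. By the inverse function theorem, $p$ has exactly one zero in the disc. This zero lies within $O(\delta L)$ of the center and has index $+1$. There $q=\pm1$, and Eq. (22) selects $q=-\sigma$.

Finally, $\varepsilon=\mu+E\cos\alpha$ and $x=E\sin\alpha/(\Delta F)$ give the positions in Eq. (7). A zero is physical exactly when $x\le1$, and rotation about the $k_z$ axis turns it into a ring. This proves (c) and the theorem. ∎

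*Conclusion.—* At low density, the hole-burning, the particle-peak and the vortex rings of Ref. [8] follow from one solution that is controlled for all times. The pairing amplitude relaxes along $\Phi(\Omega t)$, its frequency is tied to the resonance width by Eq. (8), and the number of rings grows linearly in time. The $t^{-3/2}$ law comes from the two poles of the resonant shell. Its origin thus differs from that of the $s$-wave BEC law [2], which comes from the continuum threshold.

The theorem concerns the homogeneous mean-field equations, without collisions or losses. We have not computed the constants, so the accuracy at a particular value such as $k_0=40k_F$ ($\delta\approx0.36$) is not certified. The theorem also needs a nonvanishing initial molecular fraction. The runs of Ref. [8] that start at $1/k_F^3a_p=-20$ lie at the edge of this range, where $f\to0$. There the feedback of the resonant atoms on the field is no longer of order $\delta$, and the long-time problem remains open.
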